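\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\cL}{{\cal L}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cE}{{\cal E}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bF}{{\bf F}}
\newcommand{\bD}{{\bf D}}

\begin{document}

\title{Scattering of shock waves in QCD to all orders in the commutator expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The amplitude of gluon emission in a collision of two QCD shock waves (the
Lipatov vertex) is known through the second order in commutators of Wilson
lines and through the third order in the charge of one projectile. We give it
in every order, by a recursion in which all proper-time integrals are done.
For smooth color-neutral shock waves we prove that the series converges when
the commutators are small. For shock waves of any strength we prove that its
Mittag-Leffler sum equals the exact classical vertex, uniformly in the gluon
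momentum.
\end{abstract}

\maketitle

\section{Introduction}

A fast nucleus carries a thin sheet of strong gluon field, described by a
Wilson line \cite{mv}. In the semiclassical approximation, the gluons produced
when two such shock waves $U$ and $V$ cross are given by the late-time behavior
of a boost-invariant solution of the Yang-Mills equations \cite{kmw}. For two
strong shock waves this solution has been studied numerically \cite{kv}, but
the emission amplitude is not known analytically (see Ref.~\cite{gelis} for a
recent account).

The analytic results are the first terms of various expansions. The first order
in one source, exact in the other, was found in Refs.~\cite{km,dm}.
Balitsky \cite{bal} proposed a symmetric expansion in commutators $[U,V]$ and
calculated its second term. The second order in the projectile charge was also
obtained by Chirilli, Kovchegov and Wertepny \cite{ckw} and by McLerran and
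Skokov \cite{ms}. The highest order available is the third, due to Li and
Skokov \cite{ls}. Other approaches iterate the equations starting from the exact
initial field \cite{bmt} or expand in the proper time \cite{cfkl}. To our
knowledge, no expansion of the amplitude has been shown to converge or to
determine the amplitude for two strong sources. Even the existence of the
on-shell limit for strong fields has been assumed rather than derived.

In this paper we obtain the general term of the commutator expansion,
Eq.~(\ref{Ln}), and sum the series. The main result is the formula
\begin{equation}
\cL(k)=\lim_{\delta\to0^+}\sum_{n=1}^\infty{\cL^{(n)}(k)\over\Gamma(1+\delta n)}
\label{main}
\end{equation}
for the exact classical vertex. It holds for smooth color-neutral shock waves of
arbitrary strength. For small commutators one may simply put $\delta=0$.

Several tools are borrowed. Graf's addition theorem was applied to this problem
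by Li and Skokov \cite{ls}. Our conformal map is a compactified form of the one
used by Gubser and Yarom in hydrodynamics \cite{gy}. The conformal method for
Yang-Mills fields goes back to Ref.~\cite{conf}, and analyticity of scattering
maps for other wave equations is treated in Ref.~\cite{cg}. The results of
Ref.~\cite{conf} do not apply here, since a boost-invariant field has infinite
energy and the compactified metric degenerates at both ends of the evolution.

The paper is organized as follows. Section II defines the expansion and states
the results. In Sec.~III we derive the $n$-th order vertex and check the first two
orders. In Sec.~IV we find the exact field at late times, and in Sec.~V we sum
the series. The bound on which these two sections rest is proved in
Appendices A--C.

\section{Scattering of shock waves and the expansion in commutators}

\subsection{Initial conditions}

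We use anti-Hermitian fields with the coupling $g$ absorbed:
$D_\mu=\partial_\mu+[A_\mu,\cdot\,]$ and $|X|^2=2\,{\rm tr}X^\dagger X$.
The indices $i,j$ and the vectors $x,k,p,q$ are transverse, and
$p\times q=\epsilon_{ij}p_iq_j$. The shock waves at $x^+=0$ and $x^-=0$ leave
behind them the pure gauge fields $U_i=U\partial_iU^{-1}$ and
$V_i=V\partial_iV^{-1}$, with $U,V\in SU(N_c)$. This is the convention of
Refs.~\cite{kmw,ms,ls}; Ref.~\cite{bal} parametrizes the sources in a gauge with
the pure gauge fields in the past. In the forward cone the field depends on the
proper time $\tau$ and on $x$, but not on the rapidity $\eta$. In the gauge
$A_\tau=0$ it solves the source-free equations with \cite{kmw}
\begin{equation}
A_i=U_i+V_i,\qquad \partial_\tau A_i=0,\qquad
A_\eta\simeq{\tau^2\over2}[U_i,V_i]\qquad(\tau\to0).
\label{kmw}
\end{equation}

Our only assumption is that {\it $U$ and $V$ extend to smooth functions on the
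sphere $S^2=\mathbb R^2\cup\{\infty\}$}. It holds for smooth, compactly supported
charge densities that are neutral in each longitudinal slice. Indeed, their
potentials are bounded and harmonic near infinity, hence smooth there.

Rotate the field by $W=UV$. Since $W\partial_iW^{-1}=U_i+UV_iU^{-1}$, the initial
potential and the initial longitudinal electric field become
\begin{equation}
a_i=W^{-1}[V_i,U]\,V,\qquad e=W^{-1}[U_i,V_i]\,W .
\label{ae}
\end{equation}
Each is a single commutator. We define the commutator expansion by replacing
$(a_i,e)$ with $(\lambda a_i,\lambda e)$ and expanding in $\lambda$; the
physical value is $\lambda=1$. Every term is exact in both Wilson lines. The $n$-th
term is at least of order $n$ in each source, so the first $n$ terms contain
the whole amplitude through order $n$ in the projectile charge. Everything below
also holds if $a_i$ and $e$ are obtained from (\ref{kmw}) with any other $W$ that
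is smooth on $S^2$.

\subsection{Equations of motion and the Lipatov vertex}

Let $\bA=(A_i,A_z)$ with $A_z=A_\eta/\tau$, and $\bD=(D_i,[A_z,\cdot\,])$. The
electric and magnetic fields are $E_i=\partial_\tau A_i$,
$E_z=\tau^{-1}\partial_\tau A_\eta$, $B_i=\epsilon_{ij}D_jA_z$ and $B_z=F_{12}$.
For $\sigma=\pm1$ put
$\bF^\sigma={\bf E}+i\sigma{\bf B}\equiv(F_i^\sigma,f^\sigma)$.
The evolution equations are then quadratic:
\begin{align}
&(\partial_\tau+\tau^{-1})F^\sigma_i=i\sigma\epsilon_{ij}(\partial_jf^\sigma+X^\sigma_j),
&&\partial_\tau f^\sigma=i\sigma(\epsilon_{ij}\partial_iF^\sigma_j+Z^\sigma),
\nonumber\\
&\partial_\tau A_i=\tfrac12(F_i^++F_i^-),
&&(\partial_\tau+\tau^{-1})A_z=\tfrac12(f^++f^-),
\label{eom}
\end{align}
where
\begin{equation}
X^\sigma_j=[A_j,f^\sigma]-[A_z,F^\sigma_j],\qquad
Z^\sigma=\epsilon_{ij}[A_i,F^\sigma_j].
\end{equation}
The right-hand sides in the first line of (\ref{eom}) are the components of
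$i\sigma\bD\times\bF^\sigma$. At $\tau=0$ we have $F_i^\sigma=A_z=0$,
$A_i=\lambda a_i$, and $f^\sigma=\sum_n\lambda^nf_0^{\sigma(n)}$ with
\begin{equation}
f_0^{\sigma(1)}=e+i\sigma b,\qquad f_0^{\sigma(2)}=i\sigma[a_1,a_2],\qquad
f_0^{\sigma(n)}=0\quad(n>2),\qquad b\equiv\epsilon_{ij}\partial_ia_j .
\label{f0}
\end{equation}

As in Ref.~\cite{bal}, the vertex is the residue of the Fourier transform of the
retarded field at the mass shell. We take this residue for the field strength
$f^\sigma$. The integral over $\eta$ gives a Hankel function, and we define
\begin{equation}
\cL^\sigma(k)=\lim_{\varepsilon\to0^+}(k^2-\kappa^2)\int_0^\infty\!\tau d\tau\,
{i\pi\over2}H_0^{(1)}(\kappa\tau)\int\! d^2x\,e^{-ik\cdot x}f^\sigma(\tau,x),
\qquad\kappa=|k|+i\varepsilon .
\label{Ldef}
\end{equation}
Limits $\varepsilon\to0$ are understood in the mean square on every annulus
$0<k_1\le|k|\le k_2$. A circularly polarized wave of amplitude $L$ has
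$|f^\sigma|=\sqrt2\,|k||L|$. The two helicity components of the usual Lipatov
vertex are therefore $\sqrt2\,\cL^\pm/(g|k|)$ up to phases, and
\begin{equation}
{dN\over dy\,d^2k}={|\cL^+(k)|^2+|\cL^-(k)|^2\over8\pi^3g^2k^2}.
\label{spec}
\end{equation}

\subsection{Results}

Choose any origin and any unit of length $R$, and map the plane stereographically
to the unit sphere. Then $a_idx^i$ and $e\,d^2x$ are smooth forms on $S^2$.
Denote their components in an orthonormal frame by $\hat a$ and $\hat e$. We
measure the commutators by
\begin{equation}
\nu=\|\hat a\|+\|{\rm curl}\,\hat a\|+\|\hat e\|,
\end{equation}
where $\|\cdot\|$ is the Sobolev norm of $H^2(S^2)$.

\medskip
\noindent{\bf Theorem.} {\it Let $U$ and $V$ be smooth on $S^2$.

(a) For every real $\lambda$ the limit (\ref{Ldef}) exists. It is bounded in $k$,
continuous for $k\ne0$, and analytic in $\lambda$. Its Taylor coefficients
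$\cL^{\sigma(n)}$ at $\lambda=0$ are given by Eqs.~(\ref{rec1})--(\ref{Ln}).

(b) There is a constant $K$, depending only on $N_c$, such that
$\sup_k|\cL^{\sigma(n)}(k)|\le(K\nu)^n$. For $K\nu<1$ the commutator expansion
converges uniformly to the exact vertex.

(c) For any $\nu$, the series in (\ref{main}) converges absolutely for each
$\delta>0$. As $\delta\to0$ it tends to the exact vertex at $\lambda=1$,
uniformly in $k$.}

\section{Lipatov vertex in the $n$-th order}

\subsection{Recursion}

The functions
\begin{equation}
j_0(M)=J_0(\sqrt M\tau),\qquad j_1(M)=J_1(\sqrt M\tau)/\sqrt M
\end{equation}
are entire in $M$. They satisfy $(\partial_\tau+\tau^{-1})j_1=j_0$ and
$\partial_\tau j_0=-Mj_1$. In each order we look for the Fourier transforms of
$f$, $A_i$, $X_i$ in the form $\langle u(k),j_0\rangle$, and for those of
$F_i$, $A_z$, $Z$ in the form $\langle u(k),j_1\rangle$. Here
$h\mapsto\langle u(k),h\rangle$ is a $\tau$-independent linear functional on smooth
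functions of $M\ge0$, denoted by the same letter as the field.

This form is preserved by products. Put
$M_{12}=M_1+M_2+2\sqrt{M_1M_2}\cos\psi$ and let a bar denote the average over
$\psi\in[0,2\pi]$. Graf's theorem \cite{watson} gives
\begin{align}
j_0(M_1)j_0(M_2)&=\overline{j_0(M_{12})},\qquad\quad
j_1(M_1)j_1(M_2)=-{\overline{\cos\psi\;j_0(M_{12})}\over\sqrt{M_1M_2}},
\nonumber\\
j_0(M_1)j_1(M_2)&=\overline{\big(1+\sqrt{M_1/M_2}\cos\psi\big)j_1(M_{12})}.
\end{align}
Integration by parts gives
$\overline{\cos\psi\,h(M_{12})}=2\sqrt{M_1M_2}\;\overline{\sin^2\!\psi\,h'(M_{12})}$.
The three kinds of product therefore replace a test function $h$ by
\begin{equation}
h_{00}=\overline{h(M_{12})},\qquad
h_{11}=-2\,\overline{\sin^2\!\psi\;h'(M_{12})},\qquad
h_{01}=h_{00}-M_1h_{11}.
\end{equation}
The sources of order $n$ are thus
\begin{align}
\langle X_j^{\sigma(n)}(k),h\rangle&=\sum_{l=1}^{n-1}\int\!{d^2p\over4\pi^2}
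\Big\{\big\langle[A_j^{(l)}(p),f^{\sigma(n-l)}(q)],h_{00}\big\rangle
-\big\langle[A_z^{(l)}(p),F_j^{\sigma(n-l)}(q)],h_{11}\big\rangle\Big\},
\nonumber\\
\langle Z^{\sigma(n)}(k),h\rangle&=\sum_{l=1}^{n-1}\int\!{d^2p\over4\pi^2}\,
\epsilon_{ij}\big\langle[A_i^{(l)}(p),F_j^{\sigma(n-l)}(q)],h_{01}\big\rangle,
\qquad\rho^{\sigma(n)}\equiv ik_jX_j^{\sigma(n)}+i\sigma Z^{\sigma(n)}.
\label{rec1}
\end{align}
Here $q=k-p$, the first factor in each commutator acts on $M_1$, and the second
acts on $M_2$.

Eliminating $F_i$ from (\ref{eom}) we get
\begin{equation}
(\partial_\tau^2+\tau^{-1}\partial_\tau+k^2)f^\sigma
=ik_jX_j^\sigma+i\sigma(\partial_\tau+\tau^{-1})Z^\sigma=\langle\rho^\sigma,j_0\rangle .
\end{equation}
Let $\Delta_\mu h(M)=(h(M)-h(\mu))/(M-\mu)$. The solution with source $j_0(M)$ and
zero initial data is $-\Delta_{k^2}j_0$. Also,
$\int_0^\tau j_1d\tau=-\Delta_0j_0$. Hence the fields of order $n$ are
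\begin{align}
\langle f^{\sigma(n)},h\rangle&=f_0^{\sigma(n)}h(k^2)-\langle\rho^{\sigma(n)},\Delta_{k^2}h\rangle,
&F_i^{\sigma(n)}&=i\sigma\epsilon_{ij}\big(ik_jf^{\sigma(n)}+X_j^{\sigma(n)}\big),
\nonumber\\
\langle A_i^{(n)},h\rangle&=\delta_{n1}a_i\,h(0)-\tfrac12\langle F_i^{+(n)}+F_i^{-(n)},\Delta_0h\rangle,
&A_z^{(n)}&=\tfrac12\big(f^{+(n)}+f^{-(n)}\big).
\label{rec2}
\end{align}
The integral over $\tau$ in (\ref{Ldef}) turns $j_0(M)$ into
$h_\kappa(M)=1/(M-\kappa^2)$. Since
$(k^2-\kappa^2)\Delta_{k^2}h_\kappa=-h_\kappa$, we obtain
\begin{equation}
\cL^{\sigma(n)}(k)=f_0^{\sigma(n)}(k)+\lim_{\varepsilon\to0^+}
\Big\langle\rho^{\sigma(n)}(k),{1\over M-(|k|+i\varepsilon)^2}\Big\rangle .
\label{Ln}
\end{equation}
Written out, this is a finite sum over binary trees with $n$ commutators
(\ref{ae}) at the leaves. Each vertex carries one transverse momentum integral and
at most one angle $\psi$, and the kernels are algebraic functions.

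These steps are legitimate for $\varepsilon>0$. We have
$\Delta_\mu h=\int_0^1h'(\mu+t(M-\mu))dt$. The averages over $\psi$ are smooth and
even in $\sqrt{M_1}$ and $\sqrt{M_2}$, hence smooth in $M_1$ and $M_2$. Each
kernel is therefore bounded by a polynomial in the momenta times the suprema of
finitely many derivatives of $h$. All derivatives of $a_i$ and $e$ are square
integrable on the plane, so the momentum integrals converge absolutely. The fields
grow at most as powers of $\tau$, while $H_0^{(1)}(\kappa\tau)$ decays
exponentially.

The solution is also unique in each order. The difference of two solutions obeys the
linear part of (\ref{eom}) with zero data, and the term $F_i/\tau$ can only lower
its energy in a backward light cone. The existence of the limit in (\ref{Ln}) is
proved in Sec.~V.

\subsection{The first two orders}

In the first order $\cL^{\sigma(1)}=e(k)+i\sigma b(k)$. For a weak projectile,
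Eq.~(\ref{spec}) then gives the known $pA$ spectrum \cite{dm,ms}.

To compare the second order with the literature, take data with $\partial_ia_i=0$.
All first-order functionals are then evaluations at $M=k^2$, with coefficients
$f^\sigma=e+i\sigma b$, $F^\sigma_i=-\sigma\epsilon_{ij}k_jf^\sigma$, $A_z=e$ and
$A_i=i\epsilon_{ij}k_jb/k^2$. Equation (\ref{rec1}) gives
\begin{equation}
\langle\rho^{\sigma(2)},h\rangle=\int\!{d^2p\over4\pi^2}\,(p\times q)
\Big\{{2\over p^2}[b_p,f^\sigma_q]\,h_{00}+i\sigma[f^\sigma_p,f^\sigma_q]\,h_{11}\Big\}.
\end{equation}
For $h=h_\kappa$, $M_1=p^2$, $M_2=q^2$ and $\varepsilon\to0$,
\begin{equation}
h_{00}={i\over2|p\times q|},\qquad
h_{11}=-{1\over2p^2q^2}\Big(1+i{p\cdot q\over|p\times q|}\Big).
\end{equation}
The factor $|p\times q|^{-1}$ is the inverse square root found in Ref.~\cite{bal}.
Adding $f_0^{\sigma(2)}$ and using the symmetry $p\leftrightarrow q$ we find, with
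$\varsigma={\rm sign}(p\times q)$,
\begin{align}
\cL^{\sigma(2)}(k)=\int\!{d^2p\over4\pi^2p^2q^2}\Big\{&(p\times q+i\varsigma\,k\cdot q)[b_p,e_q]
\nonumber\\
&+{i\sigma\over2}\Big(i\varsigma(k^2-p\cdot q)[b_p,b_q]
-(p\times q+i\varsigma\,p\cdot q)[e_p,e_q]\Big)\Big\}.
\end{align}
With $e=-igb_1$ and $b=-igb_2$, the two lines reproduce the two amplitudes in
Secs.~6.1 and 6.2 of Ref.~\cite{ms}, taken at $\Lambda=0$ and normalized to the
first-order ones.

\section{Classical field at late times}

\subsection{Conformal map}

Set $R=1$. Let $(r,\varphi)$ be polar coordinates in the transverse plane, and put
$v=\tau-r$ and $\langle v\rangle=\sqrt{1+v^2}$. Define
\begin{equation}
T\pm\theta=2\arctan(\tau\pm r),\qquad
\alpha={1\over1+(\tau+r)^2},\qquad\beta={1\over1+v^2},\qquad\Omega=2\sqrt{\alpha\beta}.
\end{equation}
Then $s\equiv\sin T=\Omega\tau$, $\sin\theta=\Omega r$, and
\begin{equation}
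\Omega^2(-d\tau^2+dx^2+\tau^2d\eta^2)=-dT^2+d\theta^2+\sin^2\!\theta\,d\varphi^2+s^2d\eta^2 .
\label{metric}
\end{equation}
The forward cone becomes the region $0<T<\pi-\theta$. The limit $\tau\to\infty$ at
fixed $v$ becomes the null surface $\theta=\pi-T$, on which $v=-\cot T$.

The Yang-Mills equations are conformally invariant. We mark by hats the fields in
the gauge $A_T=0$, in an orthonormal frame of the metric (\ref{metric}). They obey
\begin{equation}
(\partial_T+\cot T\,P_\perp)\hat\bF^\sigma=i\sigma\hat\bD\times\hat\bF^\sigma,\qquad
(\partial_T+\cot T\,P_z)\hat\bA=\tfrac12(\hat\bF^++\hat\bF^-),
\label{cyl}
\end{equation}
where $P_\perp$ and $P_z$ project on the directions along $S^2$ and along $\eta$.
The data at $T=0$ are smooth on the whole sphere. Let
\begin{equation}
m(T)=1\quad(T\le\pi/2),\qquad m(T)=1/\sin T\quad(T\ge\pi/2).
\end{equation}
The following statement is proved in the Appendices.

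\medskip
\noindent{\bf Proposition.} {\it There is a complex neighborhood ${\cal O}$ of the
real axis such that for $\lambda\in{\cal O}$ the solution of (\ref{cyl}) exists for
$0\le T<\pi$, $\theta\le\pi-T$. It is holomorphic in $\lambda$ and satisfies
\begin{equation}
|\hat\bF^\sigma|\le Cm^{3/2},\qquad|\hat A_i|\le Cm^{1/2},
\label{key}
\end{equation}
with $C$ locally uniform in $\lambda$. Moreover ${\cal O}$ contains a disk
$|\lambda|\nu\le\nu_0$. The number $\nu_0>0$, and $C$ on this disk, depend only on
$N_c$.}

\subsection{Radiation field}

We have $\partial_\tau T=\partial_r\theta=\alpha+\beta$ and
$\partial_rT=\partial_\tau\theta=\alpha-\beta$. Transforming the field strength
back, we obtain
\begin{equation}
\sqrt{\tau r}\,f^\sigma=\sqrt{s\sin\theta}\;\cG^{-1}
\Big[\beta(\hat f^\sigma-i\sigma\hat F^\sigma_\varphi)
+\alpha(\hat f^\sigma+i\sigma\hat F^\sigma_\varphi)\Big]\cG .
\label{back}
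\end{equation}
Here $\cG$ is the gauge link that restores $A_\tau=0$:
$\partial_\tau\cG=(\beta-\alpha)\hat A_\theta\cG$, with $\cG=1$ at $\tau=0$.
Since $0\le\beta-\alpha\le\partial_\tau T$ and $\int_0^\pi m^{1/2}dT<\infty$, the
matrices $\cG^{\pm1}$ are bounded, also for complex $\lambda$.

Let $\tau\to\infty$ at fixed $v$ and $\varphi$, and parametrize the link by
$v'=\tau'-r\le v$. On it $T<\pi/2+\arctan v$, so $\hat A_\theta$ is bounded.
The term with $\alpha$ drops out, because $\int\alpha\,d\tau'\le\pi/2-\arctan r$.
By dominated convergence, $\cG$ tends to the link $\cG_\infty$ along the null
surface from $-\infty$ to $v$. Thus
\begin{equation}
\sqrt{\tau r}\,f^\sigma\to N^\sigma(v,\varphi)\equiv
\langle v\rangle^{-3}\,\cG_\infty^{-1}(\hat f^\sigma-i\sigma\hat F^\sigma_\varphi)\cG_\infty
\Big|_{\theta=\pi-T}.
\label{N}
\end{equation}
Up to the color rotation, $N^\sigma$ is $F_{v\eta}-i\sigma F_{v\varphi}$ on the null
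surface.

The inequality $T\le\pi/2+\arctan v$ implies $m\le\langle v\rangle$. Also
$s\le1/m$ and $\alpha\le\beta$. Hence (\ref{key}) gives
\begin{equation}
|\sqrt{\tau r}\,f^\sigma|\le C\langle v\rangle^{-1},\qquad
|N^\sigma|\le C\langle v\rangle^{-3/2}.
\label{dom}
\end{equation}
By the first bound, (\ref{N}) holds in $L^2(dv\,d\varphi)$, with $f^\sigma$ set to
zero for $v>\tau$.

Now define
\begin{equation}
\tilde N^\sigma(\omega,\varphi)=2\pi\int\! dv\,e^{i\omega v}N^\sigma(v,\varphi).
\end{equation}
If $N^\sigma$ is smooth and compactly supported, stationary phase in $\varphi$ gives
\begin{equation}
\sqrt{2\pi|k|\tau}\int\! d^2x\,e^{-ik\cdot x}f^\sigma
=e^{-i|k|\tau+i\pi/4}\tilde N^\sigma(|k|,\varphi_k)
+e^{i|k|\tau-i\pi/4}\tilde N^\sigma(-|k|,\varphi_k+\pi)+o(1)
\label{asym}
\end{equation}
in the mean square on annuli. By Plancherel's theorem and density, this extends to
all $N^\sigma\in L^2$. Insert (\ref{asym}) in (\ref{Ldef}) and use
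$H_0^{(1)}(\kappa\tau)\simeq\sqrt{2/\pi\kappa\tau}\,e^{i\kappa\tau-i\pi/4}$. The
integral of the first term is $i\tilde N^\sigma/(2|k|\varepsilon)$ to leading
order, and the rest is $o(1/\varepsilon)$. Since
$k^2-\kappa^2\simeq-2i|k|\varepsilon$, the limit exists and
\begin{equation}
\cL^\sigma(k)=2\pi\int_{-\infty}^\infty\! dv\,e^{i|k|v}N^\sigma(v,\varphi_k).
\label{LN}
\end{equation}

\section{Summation of the commutator expansion}

\subsection{Proof of the Theorem}

By the second bound in (\ref{dom}), the integral (\ref{LN}) converges absolutely.
It defines a holomorphic function of $\lambda\in{\cal O}$ whose values are bounded
functions of $k$, continuous for $k\neq0$.

The bounds (\ref{dom}) are uniform on the circle $|\lambda|\nu=\nu_0$. By Cauchy's
formula, Eqs.~(\ref{N})--(\ref{LN}) therefore hold for each Taylor coefficient
separately. The Taylor coefficients of the field solve (\ref{eom}) order by order,
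so by uniqueness they are the fields of Sec.~III. Hence the limit (\ref{Ln}) exists
and is the Taylor coefficient of the exact vertex. This proves (a). Cauchy's
inequality on the same circle gives $|\cL^{\sigma(n)}|\le C(\nu/\nu_0)^n$, which
proves (b).

For (c) we use Mittag-Leffler's theorem \cite{hardy}. It states that the entire
functions $E_\delta(z)=\sum_{n\ge0}z^n/\Gamma(1+\delta n)$ tend to $1/(1-z)$ as
$\delta\to0^+$, uniformly on compact subsets of $\mathbb C\setminus[1,\infty)$.
Take a contour in ${\cal O}$ that closely surrounds the segment $[0,1]$. On it
$1/\lambda\notin[1,\infty)$, and so
\begin{equation}
\sum_{n}{\cL^{\sigma(n)}(k)\over\Gamma(1+\delta n)}
=\oint\!{d\lambda\over2\pi i\lambda}\,E_\delta(1/\lambda)\,\cL^\sigma(k;\lambda)
\;\longrightarrow\;\oint\!{d\lambda\over2\pi i}\,{\cL^\sigma(k;\lambda)\over\lambda-1}
=\cL^\sigma(k;1)
\end{equation}
uniformly in $k$. This completes the proof.

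\subsection{Consequences}

{\it Gauge independence.} A change of $W$ rotates $f^\sigma(\tau,x)$ by a matrix that
depends only on $x$ and has a limit as $x\to\infty$. By (\ref{N}), the exact
$\cL^\sigma$ is rotated by a constant matrix. The spectrum (\ref{spec}) is unchanged,
so no Coulomb gauge fixing is needed to define it.

{\it Saturation corrections.} Instead of scaling $(a_i,e)$, multiply the charge
density of one nucleus by $\lambda$. The data (\ref{ae}) are then entire in
$\lambda$, real for real $\lambda$, and zero at $\lambda=0$. The proofs use only these
properties to get analyticity near the real axis. Thus the expansion of the
amplitude in the projectile charge \cite{ckw,ms,ls} has a nonzero radius of
convergence for each smooth neutral configuration. Its Mittag-Leffler sum is the
exact nucleus-nucleus amplitude.

{\it Transverse energy.} Equations (\ref{spec}), (\ref{LN}) and Plancherel's theorem
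give $dE_\perp/dy=g^{-2}\int dv\,d\varphi\,|N^\sigma|^2$. The flux inequality
(\ref{flux}) then gives, for any strength and any $R$,
\begin{equation}
{dE_\perp\over dy}\le{R\over4g^2}\int\! d^2x\,\Big(1+{x^2\over R^2}\Big)^2
\Big(\big|[U_i,V_i]\big|^2+\big|\epsilon_{ij}[U_i,V_j]\big|^2\Big).
\end{equation}

\section{Conclusions and outlook}

Equations (\ref{rec1})--(\ref{Ln}) give every term of the commutator expansion, and
Eq.~(\ref{main}) recovers from them the exact classical vertex for two strong shock
waves.

The form of the imaginary part of the vertex in higher orders was left open in
Ref.~\cite{bal}. By (\ref{Ln}), the real and imaginary parts come from one spectral
function $\rho$. Let a star conjugate the color components in a real basis of
$su(N_c)$. The recursion gives
$\langle\rho^{-\sigma}(-k),h\rangle^*=\langle\rho^\sigma(k),h^*\rangle$, so in every
order
\begin{equation}
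\cL^\sigma(k)-[\cL^{-\sigma}(-k)]^*=\lim_{\varepsilon\to0^+}
\langle\rho^\sigma(k),h_\kappa-h_{\kappa^*}\rangle .
\end{equation}
This combination, which produces the odd azimuthal harmonics \cite{ms}, is the
discontinuity at $M=k^2$.

The result has three limitations. It is a summed series, not a closed expression.
It is classical, so fluctuations that break boost invariance are not included.
It holds configuration by configuration for smooth sources: a white-noise charge
density must first be regularized, and we have not shown that the average over
sources commutes with the summation. That last question is the natural next step.

\appendix

\section{Small commutators}

In the Appendices we drop the hats and, where possible, the index $\sigma$. We write
$\|\cdot\|_p$ for $L^p$ norms, $\Phi=A_\eta=sA_z$, and $\lesssim$ for inequality up
to a constant. The treatment of $\bA$ and $\bF$ as independent unknowns in the
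temporal gauge follows Refs.~\cite{segal,em}.

Consider the linear equation
$(\partial_T+\cot T\,P_\perp-i\sigma\nabla\times)\bF={\bf S}$. It commutes with
rotations, so it is an ordinary differential equation for each angular momentum $l$.
For ${\bf S}=0$, the solution with $F_i(0)=0$ has $f\propto P_l(\cos T)$.
The operator $i\sigma\nabla\times$ is anti-Hermitian, and
$-\cot T\,P_\perp\le m'/m$. Hence
\begin{equation}
\|\bF(T)\|\le m(T)\Big(\|\bF(0)\|+\int_0^T\!dT'\,{\|{\bf S}(T')\|\over m(T')}\Big).
\label{lin}
\end{equation}
This holds in every Sobolev space $H^j$, with the norm $\|(1+J^2)^{j/2}\cdot\|_2$ built
from the total angular momentum $J$. The potential is
\begin{equation}
A_i(T)=A_i(0)+\int_0^T\!E_i\,dT',\qquad A_z(T)={1\over s}\int_0^T\!\sin T'\,E_z\,dT'.
\label{pot}
\end{equation}

For $z=(\bA,\bF^+,\bF^-)$ define
\begin{equation}
\|z\|_*=\sup_{T,\sigma}\Big({\|\bF^\sigma\|\over m^{3/2}}+{\|A_i\|\over m^{1/2}}
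+{\|A_z\|\over m}\Big).
\label{star}
\end{equation}
Equations (\ref{cyl}) take the form $z=z_0+{\cal B}(z,z)$. Here $z_0$ solves the
linear problem with the given data, and ${\cal B}(z,z')$ solves it with zero data and
the source $S^\sigma_a=i\sigma\epsilon_{abc}[A_b,F_c'^\sigma]$, where $a,b,c$ run over
the three spatial directions.

Since $H^2(S^2)$ is an algebra, $\|{\bf S}\|\lesssim m^{5/2}\|z\|_*\|z'\|_*$.
The integrals needed in (\ref{lin}) and (\ref{pot}) are
\begin{equation}
\int_0^Tm^{3/2}dT'\lesssim m^{1/2},\qquad
{1\over s}\int_0^T\sin T'\,m^{3/2}dT'\lesssim m .
\end{equation}
They give $\|{\cal B}(z,z')\|_*\le C_1\|z\|_*\|z'\|_*$ and
$\|z_0\|_*\lesssim|\lambda|\nu+|\lambda|^2\nu^2$. If $\|z_0\|_*<1/(4C_1)$, the
iteration is a contraction on the ball of radius $2\|z_0\|_*$, and its limit is
holomorphic in $z_0$. Since the $H^2$ norm bounds the supremum, the Proposition follows
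on a disk $|\lambda|\nu\le\nu_0$.

\section{Strong fields at $T<\pi$}

The methods of this Appendix are standard \cite{em}. We include the argument because of
the singular point $T=0$, and because Appendix C needs the estimates.

\subsection{Local theory}

On an interval $[0,T_1]$ with $T_1<\pi$, Eqs.~(\ref{lin}) and (\ref{pot}) give
$\|{\cal B}(z,z')(T)\|\lesssim\int_0^T\|z\|\|z'\|dT'$. As for an ordinary
differential equation, there is a unique local solution. The inequality
$\|AF\|_{H^j}\lesssim\|A\|_\infty\|F\|_{H^j}+\|F\|_\infty\|A\|_{H^j}$ and Gronwall's
lemma show that it continues, in every $H^j$, as long as $\bA$ and $\bF$ are bounded.

The linearization of $z-{\cal B}(z,z)$ is the identity plus a Volterra operator, hence
invertible. By the implicit function theorem, a solution on $[0,T_1]$ for
$\lambda=\lambda_0$ extends holomorphically to all nearby complex $\lambda$.

The constraints are preserved. By (\ref{cyl}), the quantities $B_z-F_{12}$ and
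$sB_i-\epsilon_{ij}D_j\Phi$ are independent of $T$, so they vanish. Then
$\partial_T(s\bD\cdot{\bf E})=-s[B_a,B_a]=0$, which gives Gauss's law. Thus we have a
Yang-Mills solution, and $\bD\cdot\bF=0$.

\subsection{Energy estimates}

From here until Sec.~C\,4, $\lambda$ is real, so commutators with $\bA$ are
anti-Hermitian operators. The energy density $\cE=\frac12|\bF|^2$ obeys
\begin{equation}
\partial_T\cE+\nabla_iS_i=-\cot T\,|F_i|^2,\qquad
S_i=-{\rm Re}\,(i\sigma f^*\epsilon_{ij}F_j),\qquad|S_i|\le|f||F_i|\le\cE .
\label{en}
\end{equation}
It follows that $\partial_T(\cE/m^2)+\nabla_i(S_i/m^2)\le0$.

Put $u=\pi-T$ and let $K_u$ be the cap $\theta\le u$. Integrate the last inequality over
the shrinking caps. The flux through the rim contains
$\cE+S_\theta\ge\frac12|f-i\sigma F_\varphi|^2$. On the rim $\sin\theta=s=1/\langle v\rangle$
and $dT=s^2dv$. With (\ref{N}) we get
\begin{equation}
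\int\! dv\,d\varphi\,\langle v\rangle|N^\sigma|^2\le\int_{S^2}|f(T=0)|^2 .
\label{flux}
\end{equation}
In terms of the flat-space fields at $\tau=0$, the right-hand side is
$\frac14\int d^2x\,(1+x^2)^2(|E_z|^2+|B_z|^2)$.

The field $\Psi=s\bF$ satisfies
\begin{equation}
(\partial_T+\cot u\,P_z)\Psi=i\sigma\bD\times\Psi .
\label{psi}
\end{equation}
Let $D$ be the covariant derivative along the sphere. Its commutators with
$\partial_T$, $D_i$ and $[A_z,\cdot\,]$ are components of $\Psi/s$ and of the curvature
of the sphere. Therefore $D\Psi$ and $DD\Psi$ satisfy (\ref{psi}) with sources
\begin{equation}
|Q_1|\lesssim(1+|\Psi|/s)|\Psi|,\qquad|Q_2|\lesssim(1+|\Psi|/s)|D\Psi| .
\label{Q}
\end{equation}
Since $|\nabla|w||\le|Dw|$, the Sobolev inequalities
\begin{equation}
\|w\|_4^2\lesssim\|w\|_2\big(\|Dw\|_2+u^{-1}\|w\|_2\big),\qquad
\|w\|_\infty\lesssim u^{1/2}\|Dw\|_4+u^{-1/2}\|w\|_4
\label{sob}
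\end{equation}
hold on $K_u$ for $u\le\pi/2$, with constants independent of $\bA$. With $u$ replaced
by 1 they hold on any sphere of radius at least 1.

Take the whole sphere, and $T$ in a compact subinterval of $(0,\pi)$. By (\ref{en}),
$\|\Psi\|_2$ is bounded. Equations (\ref{Q}) and (\ref{sob}) then give
$\partial_T\|D\Psi\|_2\lesssim1+\|D\Psi\|_2$, and after that
$\partial_T\|DD\Psi\|_2\lesssim1+\|DD\Psi\|_2$. So $\bF$ is bounded, and $\bA$ is
bounded by (\ref{pot}). The real solution therefore exists for all $T<\pi$.

\section{Strong fields at $T\to\pi$}

It remains to prove (\ref{key}) near the tip $u=0$, which represents timelike infinity.
We follow the strategy used for critical wave equations \cite{grillakis}. We first
show that no energy concentrates at the tip, and then apply small-field estimates.

For $u\le1$ put $Y_j(u)=u^j\|D^j\Psi\|_{L^2(K_u)}$, where $D^j$ is the $j$-th covariant
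derivative. Equation (\ref{psi}) gives
\begin{equation}
\tfrac12\partial_T|\Psi|^2+\nabla_i(s^2S_i)=-\cot u\,|\Psi_z|^2,\qquad
|s^2S_i|\le|\Psi_z||\Psi_i| .
\label{en2}
\end{equation}
Hence $Y_0$ decreases to a limit $Y_\infty$ as $u\to0$, and on the whole sphere
\begin{equation}
\|\Psi\|_2\lesssim1,\qquad\int_0^1{du\over u}\,\|\Psi_z\|_2^2<\infty .
\label{mor}
\end{equation}

\subsection{Two preliminary bounds}

First, for each fixed $0<\gamma<1/2$,
\begin{equation}
\int_{2\gamma u<\theta<u}|\Psi(u)|^2\to0\qquad(u\to0).
\label{ring}
\end{equation}
To see this, take a cutoff $\chi$ equal to 1 on $K_{\gamma u}$ and supported in
$K_{2\gamma u}$. Multiply (\ref{en2}) by $\chi$ and integrate between the times $u$
and $\gamma u$:
\begin{equation}
Y_\infty^2\le\int\chi|\Psi(\gamma u)|^2\le\int_{K_{2\gamma u}}|\Psi(u)|^2
+{C\over\gamma u}\int_{\gamma u}^u\|\Psi_z\|_2\,du' .
\end{equation}
The last term tends to zero by (\ref{mor}). Since $Y_0(u)\to Y_\infty$, Eq.~(\ref{ring})
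follows.

Second, for small $u$,
\begin{equation}
u^{-1/2}\|\Phi\|_{L^4(K_u)}\lesssim\sqrt{\ln(1/u)} .
\label{phi}
\end{equation}
Indeed, on the null surface $|\partial_v|\Phi||\le|F_{v\eta}|\le|N|$. Integrate from $v=0$
to $v=\cot u$. By (\ref{flux}) and the Cauchy-Schwarz inequality, the mean of $|\Phi|$
over the rim of $K_u$ is $O(\sqrt{\ln(1/u)})$. The Poincar\'e inequality, with
$|\nabla|\Phi||\le|D\Phi|\le|\Psi|$, then gives (\ref{phi}).

\subsection{No energy at the tip}

We show that $Y_\infty=0$. Let $d^2(\ell)=\int_\ell^{2\ell}\|\Psi_z\|_2^2\,du/u$.
By (\ref{mor}) the sum of $d^2(2^{-n})$ converges. There is therefore a sequence
$\ell\to0$ along which
\begin{equation}
\mu d\to0,\qquad\mu\equiv\sqrt{\ln(1/\ell)} .
\label{mud}
\end{equation}
Measure lengths and times in units of $\ell$, so that $s\to s/\ell$ and
$\Psi\to\ell\Psi$. The field $\Phi$ and the $L^2$ norms of $\Psi$ do not change, and the
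sphere has radius $1/\ell$. We consider the times $1\le u\le2$. There $s$ is of order
one, $\|\Phi\|_{L^4(K_1)}\lesssim\mu$, and
\begin{equation}
D_i\Psi_i=-{[\Phi,\Psi_z]\over s},\quad
i\sigma\epsilon_{ij}D_i\Psi_j=\partial_T\Psi_z+O(|\Psi_z|),\quad
\partial_T\Psi_i=i\sigma\epsilon_{ij}\Big(D_j\Psi_z-{[\Phi,\Psi_j]\over s}\Big).
\label{three}
\end{equation}
Let $G_i=\chi\Psi_i$, with a fixed cutoff $\chi$ equal to 1 on $K_{1/2}$ and supported in
$K_1$. By (\ref{ring}), uniformly in $u$,
\begin{equation}
\|G\|_2\to Y_\infty,\qquad\|G\|_1\to0,\qquad\|\Psi\nabla\chi\|_2\to0 .
\label{G}
\end{equation}

At each time define a vector field $w$ on the sphere by $(1-D_jD_j)w=G$. Then
$\|w\|_2+\|Dw\|_2+\|D_jD_jw\|_2\lesssim1$. Integrating by parts twice we get
\begin{equation}
\|DDw\|_2^2\le\|D_jD_jw\|_2^2+C\int(1+|B_z|)\big(|Dw|^2+|w||DDw|\big).
\end{equation}
Since $\|B_z\|_2\lesssim1$, Eq.~(\ref{sob}) bounds the right-hand side by
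$C(1+\|DDw\|_2)^{3/2}$. Hence
\begin{equation}
\|w\|_\infty+\|Dw\|_4\lesssim1 .
\label{w1}
\end{equation}
The time derivative $\dot w=\partial_Tw$ satisfies
\begin{equation}
(1-D_jD_j)\dot w=\partial_TG+D_j[E_j,w]+[E_j,D_jw].
\end{equation}
Take the scalar product with $\dot w$, use the third equation in (\ref{three}), and move
the derivatives from $D_j\Psi_z$ and $D_j[E_j,w]$ onto $\dot w$. The remaining terms are
controlled by $\|\chi\Phi\Psi\|_{4/3}\lesssim\mu$, $\|E\,Dw\|_{4/3}\lesssim1$ and
$\|\dot w\|_4\lesssim\|\dot w\|_2+\|D\dot w\|_2$. We obtain
$\|\dot w\|_2+\|D\dot w\|_2\lesssim\mu$, and so
\begin{equation}
\|\partial_TDw\|_2\le\|D\dot w\|_2+\|[E,w]\|_2\lesssim\mu .
\label{w2}
\end{equation}

Now split the Laplacian in $\|G\|_2^2=(G,(1-D_jD_j)w)$ into divergence and curl:
\begin{equation}
\|G\|_2^2=(G,w)+(D\cdot G,D\cdot w)+(D\times G,D\times w)
+O\Big(\int(1+|B_z|)|G||w|\Big).
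\end{equation}
Average this over $u$ with a fixed smooth weight supported in $(1,2)$.
\begin{itemize}
\item The first and last terms are $o(1)+O(d)$, by (\ref{G}) and (\ref{w1}).
\item In the second term use the first equation in (\ref{three}). It is at most
$o(1)+C\|\chi\Phi\|_4\|\Psi_z\|_2\|Dw\|_4$, and its average is $o(1)+O(\mu d)$.
\item In the third term use the second equation in (\ref{three}) and integrate by parts
in time. By (\ref{w2}) its average is $o(1)+O(\mu d)$.
\end{itemize}
The left-hand side tends to $Y_\infty^2$. By (\ref{mud}), $Y_\infty=0$.

\subsection{Power decay}

Return to the original units, and let a prime denote $d/dt$ with $t=\ln(1/u)$. For some
constant $c\ge1$,
\begin{align}
Y_0'&\le-\tfrac12Y_0+cY_1,\nonumber\\
Y_1'&\le-Y_1+cY_0(Y_0+Y_1+u^2),\label{Y}\\
Y_2'&\le-2Y_2+c(Y_0+Y_1+u^2)(Y_1+Y_2).\nonumber
\end{align}
The last two lines follow from (\ref{Q}), (\ref{sob}) and the energy inequality on the
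shrinking cap, $\partial_T\|D^j\Psi\|_{L^2(K_u)}\le\|Q_j\|_{L^2(K_u)}$.

For the first line, note that the term with $A_z$ in (\ref{psi}) does not change
$|\Psi|$. So $\partial_T|\Psi|^2\le C|\Psi||D\Psi|$ pointwise, and
\begin{equation}
\partial_TY_0^2\le-\oint_{\partial K_u}|\Psi|^2+C\int_{K_u}|\Psi||D\Psi| .
\end{equation}
The divergence theorem for the vector field $|\Psi|^2(\theta/u)\partial_\theta$ shows that
the rim integral is at least $Y_0^2/u-2\int_{K_u}|\Psi||D\Psi|$. This gives the first line.

Since $Y_0\to0$, eventually $Y_0+u^2\le1/(16c^2)$. Then (\ref{Y}) gives
$(Y_0+4cY_1)'\le-\frac14(Y_0+4cY_1)$. With the third line we conclude that
\begin{equation}
Y\equiv Y_0+Y_1+Y_2=O(u^{1/4}).
\label{decay}
\end{equation}

\subsection{Complex $\lambda$ near a real $\lambda_0$}

Take the real solution for $\lambda_0$ at a late time $u=\ell$, and again use units of
$\ell$. By a time-independent rotation, pass to the radial gauge on the cap. In normal
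coordinates $y$,
\begin{equation}
A_i(y)=-\int_0^1\!\xi\,d\xi\;y_jF_{ij}(\xi y).
\end{equation}
By (\ref{sob}), $\|\Psi\|_\infty+\|D\Psi\|_4\lesssim Y$. Use this formula and
$\partial\Psi=D\Psi-[A,\Psi]$ alternately. We find in turn that $\|A_i\|_\infty$,
$\|\partial\Psi\|_4$, $\|\partial A_i\|_4$, $\|\partial^2\Psi\|_2$ and
$\|\partial^2A_i\|_2$ are $O(Y)$.

The field $\Phi$ need not be small, but it is almost constant. By (\ref{phi}) and
(\ref{sob}), $\|\Phi\|_\infty\lesssim\mu$. Since $\partial\Phi=D\Phi-[A,\Phi]$, we get
$\|\Phi-\Phi_0\|_{H^2}\lesssim\mu Y$, where $\Phi_0$ is the value at the center.
By (\ref{decay}), $\mu Y\to0$ as $\ell\to0$.

Thus $A_i$, $\Phi-\Phi_0$ and $\bF^\pm$ are as small as we please in $H^2$ of the cap, if
$\ell$ is small enough. Fix such an $\ell$, the rotation and $\Phi_0$. By Sec.~B\,1, these
data remain small, and are holomorphic, for complex $\lambda$ near $\lambda_0$. Extend them
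to the whole sphere by a linear extension operator whose norm is independent of $\ell$.
The extended data need not obey the constraints, since Appendix A does not use them.

Move the term $i\sigma\epsilon_{azc}[\Phi_0,F_c]/s$ to the linear part of (\ref{cyl}). It is
anti-Hermitian and commutes with rotations of the sphere. So (\ref{lin}) holds for
$0<u\le1$, starting from $u=1$, with $m$ replaced by $1/u$. The algebra constant of
$H^2$, with the norm $\|(1+\ell^2J^2)\cdot\|_2$, is independent of $\ell$. The contraction
argument of Appendix A now applies, with $A_z$ in (\ref{star}) replaced by
$(\Phi-\Phi_0)/s$ and with constants independent of $\ell$ and $\Phi_0$.

We obtain a solution, holomorphic in $\lambda$, with $|\bF|\lesssim u^{-3/2}$ and
$|A_i|\lesssim u^{-1/2}$. The system is symmetric hyperbolic with unit speed, so in the
shrinking caps this solution does not depend on the extension and continues the original
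one. Undoing the fixed rotation adds a bounded term to $A_i$. Together with Appendix B for
$u\ge\ell$, this proves (\ref{key}) near every real $\lambda_0$ and completes the proof of
the Proposition.

\begin{thebibliography}{99}

\bibitem{mv} L. McLerran and R. Venugopalan, Phys. Rev. D {\bf 49}, 2233 (1994).

\bibitem{kmw} A. Kovner, L. McLerran and H. Weigert, Phys. Rev. D {\bf 52}, 3809 and
6231 (1995).

\bibitem{kv} A. Krasnitz and R. Venugopalan, Nucl. Phys. B {\bf 557}, 237 (1999).

\bibitem{gelis} F. Gelis, arXiv:2605.02299.

\bibitem{km} Yu. V. Kovchegov and A. H. Mueller, Nucl. Phys. B {\bf 529}, 451 (1998).

\bibitem{dm} A. Dumitru and L. McLerran, Nucl. Phys. A {\bf 700}, 492 (2002).

\bibitem{bal} I. Balitsky, {\it Scattering of shock waves in QCD}, Phys. Rev. D
{\bf 70}, 114030 (2004).

\bibitem{ckw} G. A. Chirilli, Yu. V. Kovchegov and D. E. Wertepny, arXiv:1501.03106.

\bibitem{ms} L. McLerran and V. Skokov, arXiv:1611.09870.

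\bibitem{ls} M. Li and V. V. Skokov, arXiv:2102.01594, arXiv:2104.01879 and
arXiv:2111.05304.

\bibitem{bmt} J.-P. Blaizot and Y. Mehtar-Tani, arXiv:0806.1422;
J.-P. Blaizot, T. Lappi and Y. Mehtar-Tani, arXiv:1005.0955.

\bibitem{cfkl} G. Chen, R. J. Fries, J. I. Kapusta and Y. Li, arXiv:1507.03524.

\bibitem{gy} S. S. Gubser and A. Yarom, Nucl. Phys. B {\bf 846}, 469 (2011).

\bibitem{conf} D. Christodoulou, C. R. Acad. Sci. Paris {\bf 293}, 139 (1981);
Y. Choquet-Bruhat, S. M. Paneitz and I. E. Segal, J. Funct. Anal. {\bf 53}, 112 (1983).
For large data see also G. Taujanskas, arXiv:1902.08519.

\bibitem{cg} R. Carles and I. Gallagher, arXiv:0801.3774.

\bibitem{watson} G. N. Watson, {\it A Treatise on the Theory of Bessel Functions}
(Cambridge, 1944), Sec. 11.3.

\bibitem{hardy} G. H. Hardy, {\it Divergent Series} (Oxford, 1949), Secs. 4.11 and 8.10.

\bibitem{segal} I. Segal, J. Funct. Anal. {\bf 33}, 175 (1979).

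\bibitem{em} J. Ginibre and G. Velo, Commun. Math. Phys. {\bf 82}, 1 (1981);
D. M. Eardley and V. Moncrief, Commun. Math. Phys. {\bf 83}, 171 and 193 (1982);
P. T. Chru\'sciel and J. Shatah, Asian J. Math. {\bf 1}, 530 (1997).

\bibitem{grillakis} M. G. Grillakis, Ann. of Math. {\bf 132}, 485 (1990).

\end{thebibliography}

\end{document}
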